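\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
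\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ovd}{\overline{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Liquid crystals and a rigid body: a short proof]{Interaction of liquid crystals with a rigid body: a short proof of strong well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binz, Brandt, Hieber and Roy proved that the simplified Ericksen-Leslie model coupled to a moving rigid body has a unique local strong solution, and a unique global one for data near a constant equilibrium.
This article gives a short proof of both theorems under the same hypotheses.
They are two cases of one statement: a strong solution exists on every time interval on which the solution of the linear problem is small in a space-time norm.
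The linear theory is derived from the classical maximal regularity of the Stokes and heat equations.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of Ericksen \cite{Eri62} and Leslie \cite{Les68}, a nematic liquid crystal is an incompressible fluid which carries a field of unit vectors, the director.
The simplified model studied here goes back to Lin \cite{Lin89} and to Lin and Liu \cite{LL95}.
On a fixed bounded domain, its strong well-posedness and its long-time behavior were established by Hieber, Nesensohn, Pr\"uss and Schade \cite{HNPS16}.

Binz, Brandt, Hieber and Roy \cite{BBHR} placed a freely moving rigid body in such a fluid.
They obtained a unique local strong solution for arbitrary data, and a unique global one, with exponential decay, for data close to a constant equilibrium.
Their proof fixes the domain by the flow of a solenoidal vector field, following Inoue and Wakimoto \cite{IW77}.
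It takes the maximal regularity of the linear fluid-body system from \cite{GGH13,MT18} and bounds for the flow from \cite{GGH13}.
It then runs two fixed point arguments, each with its own linearization and its own term-by-term estimates.

For strong solutions in a Newtonian fluid, we refer to Takahashi \cite{Tak03}, to Geissert, G\"otze and Hieber \cite{GGH13} and to Maity and Tucsnak \cite{MT18}.
A rigid body in a $Q$-tensor fluid is treated in \cite{GRZ,BHR}, and Brandt and Nguyen \cite{BN26} construct weak solutions for the simplified Ericksen-Leslie model with Dirichlet conditions for the director.
As far as we know, the proof in \cite{BBHR} is the only one of the two theorems above.

The present article proves both theorems with one linear estimate, one nonlinear estimate and one contraction.
The savings come from four observations.
\begin{enumerate}[(1)]
\item Because of the Neumann condition, the elastic stress exerts no traction on the body.
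The elastic surface integrals estimated in \cite{BBHR} are zero.
\item In both theorems the body moves only a little, so the domain can be fixed by an explicit map which is affine in the position of the body.
Every nonlinear term then has one of three simple forms, and none contains the pressure or a surface integral.
\item The linear fluid-body operator is a perturbation of finite rank of the Stokes operator.
This gives its maximal regularity without any estimate of the pressure on the boundary.
\item In an exponentially weighted space-time norm, the nonlinear estimate is uniform in the length $T \in (0,\infty]$ of the time interval.
The only smallness required is that of the solution of the linear problem, and this holds if either $T$ or the distance of the data from equilibrium is small.
\end{enumerate}

Several ingredients are borrowed.
Cut-off maps combined with the Piola transform are known in fluid-structure interaction, see for instance Badra and Takahashi \cite{BT14}.
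Our linear theory is a shortened form of the argument of Maity and Tucsnak \cite{MT18}, which proceeds by added mass, perturbation and an energy identity for eigenfunctions.
The separate treatment of the mean of the director is taken from \cite{BBHR}, where it is traced to \cite{HMTT19}, and we need it only in the linear estimate.
The triangular structure of the elastic coupling and the equation for $|\ovd|^2-1$ come from \cite{HNPS16}.
Obtaining local and small global solutions from the smallness of the free evolution is a classical device, going back to Fujita and Kato \cite{FK64}.

Section~\ref{sec:main} states the model and the theorems, and Section~\ref{sec:dir} records two facts about the director.
The problem is moved to a fixed domain in Section~\ref{sec:cov}, and its linear part is solved in Section~\ref{sec:lin}.
Section~\ref{sec:local} contains the contraction argument and the local theorem.
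The global theorem is read off from the same argument in Section~\ref{sec:global}.

\section{Description of the model and main results}\label{sec:main}

The setting is that of \cite{BBHR}.
The container $\cO \subset \R^3$ is a bounded domain of class $\rC^3$.
At time zero, the body is a compact set $\cS_0 \subset \cO$ with $\rC^3$-boundary, unit density and center of mass at the origin, and the fluid fills the domain $\cF_0 = \cO \setminus \cS_0$.
We fix $r>0$ with $\dist(\cS_0,\del\cO) > r$.
At time $t$, body and fluid occupy
\[
 \cS(t) = h(t) + Q(t)\cS_0 \quad\text{and}\quad \cF(t) = \cO \setminus \cS(t),
\]
where $Q(t) \in \mathrm{SO}(3)$.
Writing $[\omega]_\times$ for the matrix of $y \mapsto \omega \times y$, we define the angular velocity $\Omega$ by $Q' = [\Omega]_\times Q$.
The body has mass $m = |\cS_0|$ and inertia matrix $J = QJ_0Q^\top$, where $J_0 = \int_{\cS_0}(|y|^2\Id - y \otimes y)\rd y$ is positive definite.

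Let $\mu,\lambda,\gamma > 0$ and $\kappa = \lambda/\gamma$.
Repeated indices are summed, $\nu$ is the outer unit normal of the fluid domain, and
\[
 \D u = \tfrac12\bigl(\nabla u + (\nabla u)^\top\bigr), \qquad \sigma(u,\pi) = 2\mu \D u - \pi \Id, \qquad \bigl(\nabla \ovd (\nabla \ovd)^\top\bigr)_{ij} = \del_i \ovd \cdot \del_j \ovd.
\]
The total stress is $\Sigma = \sigma(u,\pi) - \lambda \nabla \ovd (\nabla \ovd)^\top$.
The velocity $u$, the pressure $\pi$, the director $\ovd$ and the motion of the body obey
\begin{equation}\label{eq:problem}
\left\{
\begin{aligned}
 &\del_t u + (u \cdot \nabla) u = \mdiv \Sigma, \quad \mdiv u = 0 &&\text{in } \cF(t),\\
 &\del_t \ovd + (u \cdot \nabla)\ovd = \kappa\bigl(\Delta \ovd + |\nabla \ovd|^2 \ovd\bigr) &&\text{in } \cF(t),\\
 &m h'' = -\int_{\del\cS(t)} \Sigma\nu \rd\Gamma, \quad (J\Omega)' = -\int_{\del\cS(t)} (x-h) \times \Sigma\nu \rd\Gamma,\\
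 &u = h' + \Omega \times (x-h), \quad \del_\nu \ovd = 0 &&\text{on } \del\cS(t),\\
 &u = 0, \quad \del_\nu \ovd = 0 &&\text{on } \del\cO,\\
 &(u,\ovd,h',\Omega)(0) = (v_0,d_0,\ell_0,\omega_0), \quad h(0) = 0, \quad Q(0) = \Id.
\end{aligned}
\right.
\end{equation}

Throughout, $p,q \in (1,\infty)$ satisfy
\begin{equation}\label{eq:pq}
 \frac2p + \frac3q < 1.
\end{equation}
Then $\rB \coloneqq \rB^{2-2/p}_{qp}(\cF_0) = (\rL^q(\cF_0),\rW^{2,q}(\cF_0))_{1-1/p,p}$ embeds into $\rC^1(\overline{\cF_0})$, see \cite[Theorem~4.6.1]{Tri78}.
The space of initial data $\rX_\gamma$ consists of all $z_0 = (v_0,d_0,\ell_0,\omega_0) \in \rB^3 \times \rB^3 \times \R^3 \times \R^3$ with
\[
 \mdiv v_0 = 0, \qquad v_0 = 0 \text{ on } \del\cO, \qquad v_0 = \ell_0 + \omega_0 \times y \text{ on } \del\cS_0, \qquad \del_\nu d_0 = 0 \text{ on } \del\cF_0,
\]
and it carries the product norm.

Function spaces on $\cF(\cdot)$ are defined by pulling back to $\cF_0$ with diffeomorphisms which, like their inverses, are $\rC^1$ in time with values in $\rC^2$.
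By the chain rule, membership in the spaces below just means that the corresponding weak derivatives in $(t,x)$ have finite $\rL^p_t\rL^q_x$-norms, so the choice of diffeomorphisms is immaterial.
The symbol $\rL^q_0$ indicates mean value zero.
A \emph{strong solution} on $(0,T)$, $0 < T \le \infty$, is a solution of \eqref{eq:problem} such that, for all finite $\tau \le T$,
\begin{gather*}
 u, \ovd \in \rW^{1,p}\bigl(0,\tau;\rL^q(\cF(\cdot))^3\bigr) \cap \rL^p\bigl(0,\tau;\rW^{2,q}(\cF(\cdot))^3\bigr),\\
 \pi \in \rL^p\bigl(0,\tau;\rW^{1,q}(\cF(\cdot)) \cap \rL^q_0(\cF(\cdot))\bigr), \qquad h', \Omega \in \rW^{1,p}(0,\tau)^3.
\end{gather*}

The following two results are Theorems~2.1 and~2.3 of \cite{BBHR}.

\begin{thm}\label{thm:local}
Assume \eqref{eq:pq}, and let $z_0 \in \rX_\gamma$ with $|d_0| = 1$.
For all sufficiently small $T>0$, problem \eqref{eq:problem} has a unique strong solution on $(0,T)$, and $|\ovd| = 1$.
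There are diffeomorphisms $X(t,\cdot)$ of $\R^3$ mapping $\cF_0$ onto $\cF(t)$ such that both $X$ and its inverse in the space variable belong to $\rC^1([0,T];\rC^2(\R^3)^3)$.
\end{thm}

\begin{thm}\label{thm:global}
Assume \eqref{eq:pq}, and let $d_* \in \R^3$ with $|d_*| = 1$.
There is $\eta_0>0$ such that for every $\eta \in (0,\eta_0)$ there are $\delta_0, C>0$ with the following property.
If $\delta \in (0,\delta_0)$, and if $z_0 \in \rX_\gamma$ satisfies $|d_0| = 1$ and $\|(v_0,d_0-d_*,\ell_0,\omega_0)\|_{\rX_\gamma} \le \delta$, then \eqref{eq:problem} has a unique strong solution on $(0,\infty)$.
It satisfies $|\ovd| = 1$, $\dist(\cS(t),\del\cO) > r/2$ for all $t \ge 0$, and
\begin{equation}\label{eq:decay}
\begin{aligned}
 &\bigl\|\mre^{\eta t}\bigl(u,\nabla u,\nabla^2 u,\del_t u,\pi,\nabla\pi,\nabla\ovd,\nabla^2\ovd,\del_t\ovd\bigr)\bigr\|_{\rL^p(0,\infty;\rL^q(\cF(\cdot)))}\\
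 &\quad + \bigl\|\bigl(\mre^{\eta t}u,\ovd - d_*\bigr)\bigr\|_{\rL^\infty(0,\infty;\rB^{2-2/p}_{qp}(\cF(\cdot)))}
 + \bigl\|\mre^{\eta t}(h',\Omega)\bigr\|_{\rW^{1,p}(0,\infty)} + \|h\|_{\rL^\infty(0,\infty)} \le C\delta.
\end{aligned}
\end{equation}
\end{thm}

\begin{rem}
Uniqueness holds among all strong solutions, with no smallness condition.
Since $\rW^{1,p}(0,\infty) \hookrightarrow \rL^\infty(0,\infty)$, estimate \eqref{eq:decay} contains the exponential decay of $u$, $h'$ and $\Omega$ stated in \cite[Corollary~2.4]{BBHR}.
The definition of $\rX_\gamma$ in \cite{BBHR} asks for $v_0 \in \rL^q_\sigma(\cF_0)$.
We ask only for $\mdiv v_0 = 0$, so all data admitted there are admitted here.
\end{rem}

\section{The director condition and the elastic traction}\label{sec:dir}

\begin{prop}\label{prop:dir}
Let $\ovd$ be the director of a strong solution.
\begin{enumerate}[(a)]
\item If $|d_0| = 1$, then $|\ovd| = 1$ at all times.
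\item The elastic traction $\nabla\ovd(\nabla\ovd)^\top\nu$ vanishes on $\del\cS(t)$.
Hence $\Sigma$ may be replaced by $\sigma(u,\pi)$ in the equations of the body.
\end{enumerate}
\end{prop}

\begin{proof}
(a) On bounded time intervals, $\ovd$ and $\nabla\ovd$ are bounded by the trace theorem and $\rB \hookrightarrow \rC^1(\overline{\cF_0})$.
The function $\varphi = |\ovd|^2-1$ satisfies $\del_t\varphi + u\cdot\nabla\varphi = \kappa\Delta\varphi + 2\kappa|\nabla\ovd|^2\varphi$, $\del_\nu\varphi = 0$ and $\varphi(0) = 0$.
As $\del\cF(t)$ moves with the solenoidal field $u$, the transport theorem gives
\[
 \frac{\mathrm{d}}{\mathrm{d}t}\int_{\cF(t)}\varphi^2\rd x = -2\kappa\int_{\cF(t)}|\nabla\varphi|^2\rd x + 4\kappa\int_{\cF(t)}|\nabla\ovd|^2\varphi^2\rd x,
\]
and $\varphi = 0$ by Gronwall's lemma.

(b) The $i$-th component of the traction is $\del_i\ovd\cdot\del_\nu\ovd = 0$.
\end{proof}

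\section{Change of variables}\label{sec:cov}

Fix $\chi \in \rC_c^\infty(\cO)$ with $\chi = 1$ near $\cS_0$.
For $a = (h,Q-\Id) \in \R^3 \times \R^{3\times3}$, where for the moment $Q$ is any matrix, put
\[
 X_a(y) = y + \chi(y)\bigl(h + (Q-\Id)y\bigr).
\]
Choose $a_0>0$ so small that $|\nabla X_a - \Id| \le 1/2$ and $|X_a(y)-y| \le r/2$ on $\R^3$ whenever $|a| \le 2a_0$.
For such $a$, the map $X_a$ is a smooth diffeomorphism of $\R^3$, and its inverse depends smoothly on $a$.
It is the identity outside a compact subset of $\cO$, so it maps $\cO$ onto itself.

Now let $a(t)$ be the position of the body, suppose that $|a(t)| \le 2a_0$, and write $X(t,\cdot) = X_{a(t)}$.
Near $\cS_0$ this is the rigid motion $y \mapsto h+Qy$.
Therefore
\begin{equation}\label{eq:geometry}
 X(t,\cF_0) = \cF(t) \quad\text{and}\quad \dist(\cS(t),\del\cO) > r/2.
\end{equation}
Let $Z = (\del_j X_i)_{ij}$, $W = Z/\det Z$ and $D_i = (Z^{-1})_{ji}\del_j$.
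For a function $g$ on the moving domain, the chain rule reads
\begin{equation}\label{eq:chain}
 (\del_i g)\circ X = D_i(g\circ X), \qquad (\del_t g)\circ X = \bigl(\del_t - \del_tX_j\,D_j\bigr)(g\circ X).
\end{equation}
We introduce the unknowns $z = (v,d,\xi)$, with $\xi = (\ell,\omega) \in \R^6$, and $\theta$ by
\begin{equation}\label{eq:unknowns}
 u\circ X = Wv, \qquad \ovd\circ X = d, \qquad h' = Q\ell, \qquad \Omega = Q\omega, \qquad \pi\circ X = \theta + c(t),
\end{equation}
where $c(t)$ is chosen so that $\theta$ has mean zero.
The position is recovered from $\xi$ through
\begin{equation}\label{eq:position}
 h' = Q\ell, \qquad Q' = Q[\omega]_\times, \qquad a(0) = 0.
\end{equation}

With $M = \diag(m\Id,J_0)$ and a right-hand side $f = (f_1,f_2,f_3)$, consider the linear problem
\begin{equation}\label{eq:linear}
\left\{
\begin{aligned}
 &\del_t v - \mu\Delta v + \nabla\theta = f_1, \quad \mdiv v = 0, \quad \del_t d - \kappa\Delta d = f_2 &&\text{in } \cF_0,\\
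 &M\xi' + \int_{\del\cS_0}\bigl(\sigma(v,\theta)\nu,\ y\times\sigma(v,\theta)\nu\bigr)\rd\Gamma = f_3,\\
 &v = \ell+\omega\times y \text{ on } \del\cS_0, \quad v = 0 \text{ on } \del\cO, \quad \del_\nu d = 0 &&\text{on } \del\cF_0,\\
 &z(0) = z_0.
\end{aligned}
\right.
\end{equation}
Its strong solutions are defined as in Section~\ref{sec:main}, with $(v,d,\theta,\xi)$ in place of $(u,\ovd,\pi,(h',\Omega))$.
Writing $U = Wv$, and $(Dd\,D_jd)_i = D_id\cdot D_jd$, we set
\begin{align*}
 N_1(z) &= \del_t v - \mu\Delta v - Z^\top\bigl[\del_tU + (U-\del_tX)_jD_jU - \mu D_jD_jU + \lambda D_j(Dd\,D_jd)\bigr],\\
 N_2(z) &= \kappa(D_jD_j-\Delta)d - (U-\del_tX)_jD_jd + \kappa(D_jd\cdot D_jd)\,d,\\
 N_3(z) &= -(m\,\omega\times\ell,\ \omega\times J_0\omega).
\end{align*}

\begin{lem}\label{lem:equiv}
On a time interval on which $|a| \le 2a_0$, the substitution \eqref{eq:unknowns}, \eqref{eq:position} is a bijection between the strong solutions of \eqref{eq:problem} and the strong solutions of \eqref{eq:linear} with $f = N(z)$.
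\end{lem}

\begin{proof}
Since $a$ is $\rC^1$ in time and $X_a(y)$ is smooth in $(a,y)$, the regularity classes correspond to each other.
The Piola identity gives $(\mdiv u)\circ X = \mdiv v/\det Z$.
Apply \eqref{eq:chain} to the momentum and director equations, and multiply the former by $Z^\top$.
As $Z^\top(\nabla\pi)\circ X = \nabla\theta$, this yields the first line of \eqref{eq:linear} with $f_1 = N_1$ and $f_2 = N_2$.

Near $\del\cO$ the substitution is the identity, and near $\del\cS_0$ it is a rigid change of frame with $Z = W = Q$.
This gives the boundary conditions, and it shows that $(\sigma(u,\pi)\nu)\circ X = Q\sigma(v,\theta+c)\nu$ on $\del\cS_0$.
The constant $c$ produces neither force nor torque.
The equation for $\xi$ now follows from Proposition~\ref{prop:dir}(b) and
\[
 h'' = Q(\ell'+\omega\times\ell), \qquad (J\Omega)' = Q(J_0\omega'+\omega\times J_0\omega).
\]
Each step is reversible, $c(t)$ being determined in the other direction by the mean of $\pi$.
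\end{proof}

Only the form of $N$ will matter.
We collect derivatives of $z$ in the two lists
\[
 \alpha = (v,\nabla v,\nabla d,\xi), \qquad \beta = (\alpha,\del_tv,\del_td,\xi',\nabla^2v,\nabla^2d).
\]
Note that $d$ itself belongs to neither list.

\begin{lem}\label{lem:form}
Each component of $N(z)$ is a finite sum of terms of the types
\begin{enumerate}[(I)]
\item $c(y,a,d)\,\alpha_i\alpha_j$,
\item $c(y,a)\,\beta_j$ with $c(y,0) = 0$,
\item $c(y,a)\,\del_id_k\,\del_j\del_ld_n$,
\end{enumerate}
where the coefficients $c$ are smooth for $y \in \R^3$, $|a| \le 2a_0$, $d \in \R^3$.
Type \textup{(III)} occurs only in $N_1$.
\end{lem}

\begin{proof}
The matrices $Z$, $Z^{-1}$ and $W$ are smooth functions of $(y,a)$ and equal $\Id$ for $a = 0$.
Hence $(\Id-Z^\top W)\del_tv$, $Z^\top D_jD_j(Wv)-\Delta v$ and $(D_jD_j-\Delta)d$ are sums of terms of type (II).
By \eqref{eq:position}, $\del_tX$ and $\del_tW$ are linear in $\xi$, with coefficients smooth in $(y,a)$.
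So $Z^\top(\del_tW)v$ and the two transport terms are of type (I), as are $(D_jd\cdot D_jd)d$ and $N_3$.
The remaining term $Z^\top D_j(Dd\,D_jd)$ is a sum of terms of types (I) and (III).
\end{proof}

\section{Linear theory}\label{sec:lin}

We first state the classical results that we use.
Let $\rY_1 \hookrightarrow \rY_0$ be densely embedded Banach spaces and $\rY_\gamma = (\rY_0,\rY_1)_{1-1/p,p}$.
A closed operator $\cA$ in $\rY_0$ with domain $\rY_1$ has \emph{maximal regularity} if, for $T<\infty$ and $g \in \rL^p(0,T;\rY_0)$, the problem $x'+\cA x = g$, $x(0) = 0$, has a unique solution in $\rW^{1,p}(0,T;\rY_0)\cap\rL^p(0,T;\rY_1)$.
In this case $-\cA$ generates an analytic semigroup, and the following holds, see \cite{Dor00,KW01}, \cite[Section~3.5]{PS16} and \cite[Theorem~III.4.10.2]{Ama95}.
\begin{enumerate}[(A)]
\item If for each $\eps>0$ a linear map $\cK\colon\rY_1\to\rY_0$ satisfies an estimate $\|\cK x\|_{\rY_0} \le \eps\|x\|_{\rY_1}+C_\eps\|x\|_{\rY_0}$, then $\cA+\cK$ has maximal regularity.
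\item If the spectrum of $\cA$ lies in $\{\operatorname{Re}\Lambda \ge \eta_0\}$ and $\eta<\eta_0$, then for $x_0 \in \rY_\gamma$ and $\mre^{\eta t}g \in \rL^p(\R_+;\rY_0)$ the problem $x'+\cA x = g$, $x(0) = x_0$, has a unique solution, and
\[
 \|\mre^{\eta t}x'\|_{\rL^p(\R_+;\rY_0)} + \|\mre^{\eta t}x\|_{\rL^p(\R_+;\rY_1)} + \sup_{t\ge0}\mre^{\eta t}\|x(t)\|_{\rY_\gamma} \le C\bigl(\|x_0\|_{\rY_\gamma}+\|\mre^{\eta t}g\|_{\rL^p(\R_+;\rY_0)}\bigr).
\]
\end{enumerate}
Let $\bP$ be the Helmholtz projection of $\rL^q(\cF_0)^3$ onto $\rL^q_\sigma(\cF_0)$ along $\nabla\rW^{1,q}(\cF_0)$.
It is bounded, and it is the restriction of an orthogonal projection of $\rL^2(\cF_0)^3$, see \cite{FM77}.
\begin{enumerate}[(A),start=3]
\item The Stokes operator $A = -\mu\bP\Delta$ in $\rL^q_\sigma(\cF_0)$, with domain $\mathrm{D}(A) = \{w \in \rW^{2,q}(\cF_0)^3 : \mdiv w = 0,\ w|_{\del\cF_0} = 0\}$, and the Neumann Laplacian $-\kappa\Delta$ in $\rL^q(\cF_0)^3$, with domain $\{d \in \rW^{2,q}(\cF_0)^3 : \del_\nu d = 0\}$, have maximal regularity.
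Under \eqref{eq:pq}, their spaces $\rY_\gamma$ are obtained by replacing $\rW^{2,q}(\cF_0)$ by $\rB$ in these domains.
\end{enumerate}
For (C), see \cite{GHHSS10}, \cite[Theorem~8.2]{DHP03}, \cite[Theorem~3.4]{Ama00} and \cite[Theorem~4.3.3]{Tri78}, or the summary in \cite[Section~3]{HNPS16}.

For $\eta>0$ and $0<T\le\infty$, we write
\[
 \|g\|_T = \|\mre^{\eta t}g\|_{\rL^p(0,T;\rL^q(\cF_0))}, \qquad [z]_T = \|\beta\|_T,
\]
where functions of $t$ alone are regarded as constant in $y$.
The right-hand sides $f$, with $f_3$ depending only on $t$, form the Banach space $\F_T$ with norm $\|f\|_T = \|f_1\|_T+\|f_2\|_T+\|f_3\|_T$.
H\"older's inequality gives
\begin{equation}\label{eq:L1}
 \int_0^T\|g(t)\|_{\rL^q(\cF_0)}\rd t \le C\|g\|_T, \quad\text{with $C$ independent of $T$.}
\end{equation}

\begin{prop}\label{prop:linear}
There is $\eta_0>0$ such that for every $\eta \in (0,\eta_0)$ there is $C_0>0$ with the following property.
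For all $T \in (0,\infty]$, $z_0 \in \rX_\gamma$ and $f \in \F_T$, problem \eqref{eq:linear} has a unique strong solution on $(0,T)$, and
\begin{equation}\label{eq:linest}
 [z]_T + \|(\theta,\nabla\theta)\|_T + \sup_{t<T}\Bigl(\mre^{\eta t}\bigl(\|v(t)\|_{\rB}+|\xi(t)|\bigr)+\|d(t)\|_{\rB}\Bigr) \le C_0\bigl(\|z_0\|_{\rX_\gamma}+\|f\|_T\bigr).
\end{equation}
The component $d$ depends only on $d_0$ and $f_2$.
\end{prop}

\begin{proof}
We write \eqref{eq:linear} as two independent Cauchy problems for generators of analytic semigroups, which gives uniqueness on every interval.
For existence and \eqref{eq:linest}, we extend $f$ by zero and take $T = \infty$.

\emph{Step 1: The director.}
On functions of mean zero, the Neumann Laplacian has compact resolvent and positive eigenvalues.
So for small $\eta$, (B) and (C) estimate $d$ minus its mean.
The time derivative of the mean of $d$ is the mean of $f_2$.
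This controls $\|\del_td\|_T$ and, by \eqref{eq:L1}, the supremum of the mean.

\emph{Step 2: Elimination of the pressure.}
For $\xi = (\ell,\omega)$, the field
\[
 V\xi = \tfrac12\curl\bigl(\chi\,(\ell\times y-|y|^2\omega)\bigr)
\]
is smooth and solenoidal, vanishes near $\del\cO$ and equals $\ell+\omega\times y$ near $\cS_0$.
Thus the divergence and boundary conditions on $v$ say that $w = v-V\xi \in \mathrm{D}(A)$.
The momentum equation is equivalent to
\begin{equation}\label{eq:split}
 w'+Aw = \bP(f_1+\mu\Delta V\xi-V\xi'), \qquad \nabla\theta = (\Id-\bP)(f_1+\mu\Delta v-V\xi'),
\end{equation}
and the equation of the body is equivalent to
\begin{equation}\label{eq:body}
 M\xi'\cdot\zeta+\int_{\del\cF_0}\sigma(v,\theta)\nu\cdot V\zeta\rd\Gamma = f_3\cdot\zeta \quad\text{for all } \zeta \in \R^6.
\end{equation}
The divergence theorem gives $\int_{\del\cF_0}\theta\,\nu\cdot V\zeta\rd\Gamma = \int_{\cF_0}\nabla\theta\cdot V\zeta\rd y$.
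Inserting $\nabla\theta$ from \eqref{eq:split}, we turn \eqref{eq:body} into
\begin{multline*}
 M\xi'\cdot\zeta+\int_{\cF_0}(\Id-\bP)V\xi'\cdot V\zeta\rd y\\
 = f_3\cdot\zeta+\int_{\cF_0}(\Id-\bP)(f_1+\mu\Delta v)\cdot V\zeta\rd y-2\mu\int_{\del\cF_0}(\D v)\nu\cdot V\zeta\rd\Gamma.
\end{multline*}
The left-hand side is a positive definite form in $(\xi',\zeta)$, because $\Id-\bP$ is an orthogonal projection.
Hence $\xi'$ is a bounded linear function of $(v,f_1,f_3) \in \rW^{2,q}(\cF_0)^3\times\rL^q(\cF_0)^3\times\R^6$.
Substitute it into the first equation of \eqref{eq:split}.
With $x = (w,\xi)$, $\rY_0 = \rL^q_\sigma(\cF_0)\times\R^6$ and $\rY_1 = \mathrm{D}(A)\times\R^6$, we obtain the equivalent problem
\begin{equation}\label{eq:cauchy}
 x'+\cA x = G(f_1,f_3), \qquad \cA = \diag(A,0)+\cK.
\end{equation}
Here $G\colon\rL^q(\cF_0)^3\times\R^6\to\rY_0$ is bounded, and $\cK\colon\rY_1\to\rY_0$ is bounded and of finite rank.
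By (C), the initial value $x_0$ lies in $\rY_\gamma$, with norm at most $C\|z_0\|_{\rX_\gamma}$.

\emph{Step 3: Maximal regularity.}
The map $\cK$ satisfies the hypothesis of (A).
Otherwise there would be $\eps>0$ and $x_n$ with $\|x_n\|_{\rY_1} = 1$ and $\|\cK x_n\|_{\rY_0} > \eps+n\|x_n\|_{\rY_0}$.
Then $x_n\to0$ in $\rY_0$, hence weakly in the reflexive space $\rY_1$, and so $\cK x_n\to0$, a contradiction.
By (A) and (C), $\cA$ has maximal regularity.

\emph{Step 4: The spectrum.}
Since $\rY_1$ embeds compactly into $\rY_0$, the spectrum of $\cA$ consists of eigenvalues without finite accumulation point.
If $\cA x = \Lambda x$ with $x \ne 0$, then $\mre^{-\Lambda t}x$ solves \eqref{eq:cauchy} with $f = 0$.
So the corresponding $(v,\xi,\theta)$ satisfies $\Lambda v = -\mdiv\sigma(v,\theta)$ and $\Lambda M\xi\cdot\zeta = \int_{\del\cF_0}\sigma(v,\theta)\nu\cdot V\zeta\rd\Gamma$.
As $q>2$, we may test with the complex conjugates of $v$ and $\xi$, and we find
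\[
 \Lambda\bigl(\|v\|_{\rL^2(\cF_0)}^2+(M\xi,\xi)_{\C^6}\bigr) = 2\mu\|\D v\|_{\rL^2(\cF_0)}^2.
\]
If $\D v = 0$, then $v$ is a rigid field which vanishes on $\del\cO$, so $v = 0$, and then $\xi = 0$ by the condition on $\del\cS_0$.
This is excluded, and thus $\Lambda>0$.
The spectrum therefore lies in some interval $[\eta_0,\infty)$ with $\eta_0>0$.
Now (B) gives the bounds for $v$ and $\xi$, and \eqref{eq:split} and Poincar\'e's inequality give the bound for $\theta$.
\end{proof}

\section{Proof of the local strong well-posedness}\label{sec:local}

Fix $\eta \in (0,\eta_0)$.
Given $z_0 \in \rX_\gamma$, let $z^f$ be the solution of \eqref{eq:linear} with right-hand side $f \in \F_T$.
In particular, $z^0$ is the solution for $f = 0$, which exists on $(0,\infty)$.
In view of Lemma~\ref{lem:equiv}, we look for a fixed point of
\[
 \Phi(f) = N(z^f)
\]
in $\F_T$.

\subsection{Estimates of the nonlinear terms}

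\begin{lem}\label{lem:nonlinear}
For every $R>0$ there are $\rho_0 \in (0,1]$ and $K\ge1$ with the following property.
Let $T \in (0,\infty]$, $\|z_0\|_{\rX_\gamma} \le R$ and $\rho \le \rho_0$, and suppose that $[z^0]_T$, $\|f\|_T$ and $\|\hat f\|_T$ are at most $\rho$.
Then the position $a$ belonging to $z^f$ satisfies $|a| \le a_0$, and
\begin{align*}
 \|\Phi(0)\|_T &\le K[z^0]_T,\\
 \|\Phi_2(f)-\Phi_2(\hat f)\|_T &\le K\rho\|f-\hat f\|_T,\\
 \|\Phi_1(f)-\Phi_1(\hat f)\|_T+\|\Phi_3(f)-\Phi_3(\hat f)\|_T &\le K\rho\|f-\hat f\|_T+K\|f_2-\hat f_2\|_T.
\end{align*}
\end{lem}

\begin{proof}
Let $z = z^f$, mark the quantities belonging to $\hat f$ by a hat, and put $\eps = \|f-\hat f\|_T$.
Constants $C$ may depend on $R$, but not on $T$ or $\rho \le 1$, and $\rL^\infty$ refers to $(0,T)\times\cF_0$.
Apply \eqref{eq:linest} to $z-z^0$, to $z$ and to $z-\hat z$, and use $\rB\hookrightarrow\rC^1(\overline{\cF_0})$.
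This gives
\begin{equation}\label{eq:bounds}
 \|\beta\|_T \le C\rho, \qquad \|(\alpha,d)\|_{\rL^\infty} \le C, \qquad \|\beta-\hat\beta\|_T+\|(\alpha-\hat\alpha,d-\hat d)\|_{\rL^\infty} \le C\eps.
\end{equation}
The first two bounds also hold for $\hat z$.
Since $d-\hat d$ depends only on $f_2-\hat f_2$, we have in addition
\begin{equation}\label{eq:triangular}
 \|\nabla^2(d-\hat d)\|_T \le C\|f_2-\hat f_2\|_T.
\end{equation}
By \eqref{eq:position}, the matrices $Q$ and $\hat Q$ are orthogonal, and
\[
 |a'| \le C|\xi|, \qquad (Q\hat Q^\top)' = Q[\omega-\hat\omega]_\times\hat Q^\top, \qquad (h-\hat h)' = (Q-\hat Q)\ell+\hat Q(\ell-\hat\ell).
\]
Integrating these relations in turn, and using \eqref{eq:L1} and \eqref{eq:bounds}, we get
\begin{equation}\label{eq:abounds}
 \|a\|_{\rL^\infty}+\|\hat a\|_{\rL^\infty} \le C\rho, \qquad \|a-\hat a\|_{\rL^\infty} \le C\eps.
\end{equation}
We choose $\rho_0$ so that the first bound is at most $a_0$.

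Each term in Lemma~\ref{lem:form} is a product $g\beta_j$, where $g$ is $c\,\alpha_i$, $c$ or $c\,\del_id_k$ according to the type.
By \eqref{eq:bounds} and \eqref{eq:abounds}, $\|g\|_{\rL^\infty} \le C$ and $\|g-\hat g\|_{\rL^\infty} \le C\eps$.
The first of these bounds gives $\|\Phi(f)\|_T \le C[z^f]_T$, and hence the estimate of $\Phi(0)$.
For the differences, write
\[
 g\beta_j-\hat g\hat\beta_j = (g-\hat g)\beta_j+\hat g(\beta_j-\hat\beta_j).
\]
The first summand has norm at most $C\eps\rho$.
The second is estimated according to the type.
\begin{enumerate}[(I)]
\item Here $\|\hat g\|_T \le C\rho$, and $\beta_j$ is a component of $\alpha$, so that $\|\beta_j-\hat\beta_j\|_{\rL^\infty} \le C\eps$.
The norm is at most $C\rho\eps$.
\item Here $\|\hat g\|_{\rL^\infty} \le C\|\hat a\|_{\rL^\infty} \le C\rho$ and $\|\beta_j-\hat\beta_j\|_T \le C\eps$.
The norm is again at most $C\rho\eps$.
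\item Here \eqref{eq:triangular} bounds the norm by $C\|f_2-\hat f_2\|_T$.
\end{enumerate}
As type (III) occurs only in $N_1$, the lemma follows.
\end{proof}

\subsection{The fixed point argument}

Both theorems follow from the next proposition.

\begin{prop}\label{prop:main}
For every $R>0$ there are $\eps_0,C_1>0$ with the following property.
If $T \in (0,\infty]$, $\|z_0\|_{\rX_\gamma} \le R$ and $[z^0]_T \le \eps_0$, then \eqref{eq:problem} has exactly one strong solution on $(0,T)$.
It satisfies $|a| \le a_0$, and it corresponds under \eqref{eq:unknowns} to $z^f$ for some $f$ with $\|f\|_T \le C_1[z^0]_T$.
\end{prop}

\begin{proof}
Put $\rho = \min\{\rho_0,1/(20K^2)\}$, $C_1 = 8K^2$ and $\eps_0 = \rho/(2C_1)$.
To absorb the one term of Lemma~\ref{lem:nonlinear} which lacks the factor $\rho$, we use the equivalent norm
\[
 \|f\|_* = \|f_1\|_T+4K\|f_2\|_T+\|f_3\|_T \ge \|f\|_T.
\]
For $\|f\|_T,\|\hat f\|_T \le \rho$, the lemma gives $\|\Phi(0)\|_* \le \frac12C_1[z^0]_T$ and
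\begin{equation}\label{eq:contraction}
 \|\Phi(f)-\Phi(\hat f)\|_* \le \bigl(5K^2\rho+\tfrac14\bigr)\|f-\hat f\|_* \le \tfrac12\|f-\hat f\|_*.
\end{equation}
So $\Phi$ is a contraction of the closed ball $\|f\|_* \le C_1[z^0]_T$ into itself, the radius being at most $\rho/2$.
By Lemma~\ref{lem:equiv}, its fixed point $f$ yields a strong solution with the stated properties.

Consider any other strong solution, and mark it by a hat.
Let $t_0\ge0$ be the supremum of the times up to which the two solutions agree, and suppose that $t_0<T$.
Since $|\hat a(t_0)| \le a_0$, we have $|\hat a| \le 2a_0$ on $[0,\tau]$ for $\tau>t_0$ close to $t_0$.
By Lemma~\ref{lem:equiv} and Proposition~\ref{prop:linear}, the second solution corresponds on $(0,\tau)$ to $z^{\hat f}$ for some $\hat f \in \F_\tau$ with $\hat f = \Phi(\hat f)$.
On $(0,t_0)$ we have $\hat f = f$, and $\|f\|_T \le \rho/2$.
Hence $\|\hat f\|_\tau \le \rho$ once $\tau$ is close enough to $t_0$.
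Now \eqref{eq:contraction}, applied on $(0,\tau)$, gives $\hat f = f$ there.
So the solutions agree on $(0,\tau)$, contrary to the definition of $t_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Take $R = \|z_0\|_{\rX_\gamma}$.
By \eqref{eq:linest}, $[z^0]_\infty$ is finite.
Since $[z^0]_T^p$ is an integral over $(0,T)$, it tends to zero as $T\to0$.
Thus Proposition~\ref{prop:main} applies for all small $T$.
Proposition~\ref{prop:dir}(a) gives $|\ovd| = 1$.
The maps $X(t,\cdot) = X_{a(t)}$ and their inverses have the asserted regularity because $a \in \rC^1([0,T])$. \qed

\section{Proof of the global strong well-posedness close to equilibria}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $\eta_0$ be as in Proposition~\ref{prop:linear}, let $\eta \in (0,\eta_0)$, and take $T = \infty$.
The constant state $z_* = (0,d_*,0)$ solves \eqref{eq:linear} with $f = 0$, and its list $\beta$ is zero.
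Hence $z^f-z_*$ solves \eqref{eq:linear} with data $(z_0-z_*,f)$, and $[z^f-z_*]_T = [z^f]_T$.
For $f = 0$, estimate \eqref{eq:linest} gives $[z^0]_T \le C_0\delta$.

Put $R = 1+\|z_*\|_{\rX_\gamma}$ and $\delta_0 = \min\{1,\eps_0/C_0\}$.
For $\delta<\delta_0$, Proposition~\ref{prop:main} provides a unique strong solution on $(0,\infty)$, with $|a| \le a_0$ and $\|f\|_T \le C_1C_0\delta$.
The distance from $\del\cO$ exceeds $r/2$ by \eqref{eq:geometry}, and $|\ovd| = 1$ by Proposition~\ref{prop:dir}(a).
Applied to $z^f-z_*$, estimate \eqref{eq:linest} yields
\begin{equation}\label{eq:final}
 \|\beta\|_T+\|(\theta,\nabla\theta)\|_T+\sup_{t\ge0}\Bigl(\mre^{\eta t}\bigl(\|v(t)\|_{\rB}+|\xi(t)|\bigr)+\|d(t)-d_*\|_{\rB}\Bigr) \le C\delta.
\end{equation}

It remains to return to the moving domain.
Since $|a| \le a_0$, multiplication by $W$ and composition with $X(t,\cdot)^{-1}$ are bounded on $\rW^{k,q}$ for $k = 0,1,2$, uniformly in $t$.
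By interpolation, they are uniformly bounded on $\rB^{2-2/p}_{qp}$.
This gives the Besov terms in \eqref{eq:decay}.
It also gives the pressure terms, because $\pi$ is $\theta\circ X^{-1}$ minus its mean.
As $|a'| \le C|\xi| \le C$, formulas \eqref{eq:chain}--\eqref{eq:position} give the pointwise bound
\[
 \bigl|\bigl(u,\nabla u,\nabla^2u,\del_tu,\nabla\ovd,\nabla^2\ovd,\del_t\ovd\bigr)\circ X\bigr|+|(h',h'',\Omega,\Omega')| \le C|\beta|.
\]
Finally, $|h(t)| \le \int_0^\infty|\ell|\rd s \le C\delta$ by \eqref{eq:L1}.
Thus \eqref{eq:final} implies \eqref{eq:decay}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ama95}
H.~Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol.~I}, Birkh\"auser, 1995.

\bibitem{Ama00}
H.~Amann, \emph{On the strong solvability of the Navier-Stokes equations}, J. Math. Fluid Mech., 2 (2000), pp.~16--98.

\bibitem{BT14}
M.~Badra and T.~Takahashi, \emph{Feedback stabilization of a fluid-rigid body interaction system}, Adv. Differential Equations, 19 (2014), pp.~1137--1184.

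\bibitem{BBHR}
T.~Binz, F.~Brandt, M.~Hieber, and A.~Roy, \emph{Interaction of liquid crystals with a rigid body}, Trans. Amer. Math. Soc., 377 (2024). Statements are numbered as in arXiv:2310.17175.

\bibitem{BHR}
F.~Brandt, M.~Hieber, and A.~Roy, \emph{Dynamics of the general $Q$-tensor model interacting with a rigid body}, arXiv:2501.01181.

\bibitem{BN26}
F.~Brandt and V.~Nguyen, \emph{Existence of global weak solutions for a simplified Ericksen-Leslie fluid interacting with a rigid body}, arXiv:2611.20677.

\bibitem{DHP03}
R.~Denk, M.~Hieber, and J.~Pr\"uss, \emph{$\mathcal{R}$-boundedness, Fourier multipliers and problems of elliptic and parabolic type}, Mem. Amer. Math. Soc., 166 (2003), no.~788.

\bibitem{Dor00}
G.~Dore, \emph{Maximal regularity in $L^p$ spaces for an abstract Cauchy problem}, Adv. Differential Equations, 5 (2000), pp.~293--322.

\bibitem{Eri62}
J.~L. Ericksen, \emph{Hydrostatic theory of liquid crystals}, Arch. Rational Mech. Anal., 9 (1962), pp.~371--378.

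\bibitem{FK64}
H.~Fujita and T.~Kato, \emph{On the Navier-Stokes initial value problem.~I}, Arch. Rational Mech. Anal., 16 (1964), pp.~269--315.

\bibitem{FM77}
D.~Fujiwara and H.~Morimoto, \emph{An $L_r$-theorem of the Helmholtz decomposition of vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math., 24 (1977), pp.~685--700.

\bibitem{GGH13}
M.~Geissert, K.~G\"otze, and M.~Hieber, \emph{$L^p$-theory for strong solutions to fluid-rigid body interaction in Newtonian and generalized Newtonian fluids}, Trans. Amer. Math. Soc., 365 (2013), pp.~1393--1439.

\bibitem{GHHSS10}
M.~Geissert, M.~Hess, M.~Hieber, C.~Schwarz, and K.~Stavrakidis, \emph{Maximal $L^p$-$L^q$-estimates for the Stokes equation: a short proof of Solonnikov's theorem}, J. Math. Fluid Mech., 12 (2010), pp.~47--60.

\bibitem{GRZ}
Z.~Geng, A.~Roy, and A.~Zarnescu, \emph{Global existence of weak solutions for a model of nematic liquid crystal-colloidal interactions}, arXiv:2310.16245.

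\bibitem{HMTT19}
B.~H. Haak, D.~Maity, T.~Takahashi, and M.~Tucsnak, \emph{Mathematical analysis of the motion of a rigid body in a compressible Navier-Stokes-Fourier fluid}, Math. Nachr., 292 (2019), pp.~1972--2017.

\bibitem{HNPS16}
M.~Hieber, M.~Nesensohn, J.~Pr\"uss, and K.~Schade, \emph{Dynamics of nematic liquid crystal flows: the quasilinear approach}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 33 (2016), pp.~397--408.

\bibitem{IW77}
A.~Inoue and M.~Wakimoto, \emph{On existence of solutions of the Navier-Stokes equation in a time dependent domain}, J. Fac. Sci. Univ. Tokyo Sect. IA Math., 24 (1977), pp.~303--319.

\bibitem{KW01}
P.~C. Kunstmann and L.~Weis, \emph{Perturbation theorems for maximal $L_p$-regularity}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 30 (2001), pp.~415--435.

\bibitem{Les68}
F.~M. Leslie, \emph{Some constitutive equations for liquid crystals}, Arch. Rational Mech. Anal., 28 (1968), pp.~265--283.

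\bibitem{Lin89}
F.-H. Lin, \emph{Nonlinear theory of defects in nematic liquid crystals; phase transition and flow phenomena}, Comm. Pure Appl. Math., 42 (1989), pp.~789--814.

\bibitem{LL95}
F.-H. Lin and C.~Liu, \emph{Nonparabolic dissipative systems modeling the flow of liquid crystals}, Comm. Pure Appl. Math., 48 (1995), pp.~501--537.

\bibitem{MT18}
D.~Maity and M.~Tucsnak, \emph{$L^p$-$L^q$ maximal regularity for some operators associated with linearized incompressible fluid-rigid body problems}, Contemp. Math., 710 (2018), pp.~175--201.

\bibitem{PS16}
J.~Pr\"uss and G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{Tak03}
T.~Takahashi, \emph{Analysis of strong solutions for the equations modeling the motion of a rigid-fluid system in a bounded domain}, Adv. Differential Equations, 8 (2003), pp.~1499--1532.

\bibitem{Tri78}
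H.~Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\end{thebibliography}

\end{document}
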